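# A short proof of the Norin–Thomas theorem on non-planar extensions of planar graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Norin and Thomas proved that if an almost 4-connected non-planar graph contains a subdivision of an almost 4-connected planar graph on at least seven vertices, then some such subdivision has a jump or a free cross. Their proof finds an arbitrary cross and improves it in several rounds. We give a short proof that works in the opposite order. We first fix two disjoint paths, and then choose the subdivision to have as few edges as possible outside them. The only substantial result quoted is the two paths theorem, which the original proof also uses.

## 1. Introduction

Graphs are finite and simple. A graph is *almost 4-connected* if it is 3-connected, has at least five vertices, and its vertex set has no partition into sets $U,X,W$ with $|X|=3$, $|U|,|W|\ge2$ and no edge between $U$ and $W$.

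Let $G$ be a 3-connected planar graph, drawn in the sphere. Its face boundaries do not depend on the drawing [9]. A *$G$-subdivision* in a graph $H$ is a subgraph $S$ obtained from a copy of $G$ by replacing the edges with internally disjoint paths. These paths are the *segments*, and their ends are the *branch vertices*. We regard every $G$-subdivision as drawn on top of $G$, so all of them have the same faces. Points of the drawing are *cofacial* if they lie on the boundary of one face.

An *$S$-path* is a path of $H$ of positive length that meets $S$ exactly in its two ends. It is a *jump* if its ends are not cofacial. A *cross* is a pair of disjoint $S$-paths whose ends alternate on a face boundary. A cross is *free* if

- neither path has both ends on one segment, and
- no two segments with a common vertex together contain all four ends.

**Theorem 1** (Norin and Thomas [5, (1.1)]). *Let $G$ be an almost 4-connected planar graph on at least seven vertices. Let $H$ be an almost 4-connected non-planar graph containing a $G$-subdivision. Then some $G$-subdivision in $H$ has a jump or a free cross.*

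**Corollary 2** ([5, (1.2)]). *Let $G$ be an almost 4-connected triangle-free planar graph. Let $H$ be an almost 4-connected non-planar graph containing a $G$-subdivision. Then $H$ has a minor isomorphic to one of the following:*

1. *$G+uv$, where $u,v\in V(G)$ are not cofacial;*
2. *$G+u_1v_1+u_2v_2$, where $u_1,u_2,v_1,v_2$ are distinct vertices in this order on a facial cycle of $G$.*

### Previous work

The only proof of Theorem 1 that I know is the one in [5]. Papers that use the theorem or its variants, such as [3, 4, 6], quote them from there.

That proof runs through fourteen statements: (3.1), (3.2), (4.1)–(4.5), (5.1), (5.3)–(5.5) and (6.1)–(6.3). It takes a cross from the two paths theorem and improves it in three rounds.

1. The cross is made "weakly free", using an induction and an analysis of tripods (4.2).
2. A weakly free cross at a vertex of degree at least four is turned into a jump or a free cross (4.4).
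3. A weakly free cross at a vertex of degree three is turned into a triad, which is then eliminated (4.3), (5.4).

Each round minimizes the legs of a different configuration, finds one more path by connectivity, and examines where that path can start and end. A related result for a single cycle, which also works with tripods, is due to Ding and Marshall [2, Section 7].

### What is new

We prove Theorem 1 and Corollary 2 exactly as stated, without the first two rounds. Two ideas replace them.

- **Fit the subdivision to the paths** (Section 4). Take two disjoint paths whose ends alternate on a face boundary, and let them meet that boundary arbitrarily. Choose the boundary cycle, with those four ends fixed, to have as few edges as possible outside the two paths. The paths contain a cross. If it is not free, a single exchange gives a contradiction.
- **Represent each neighbouring face by one vertex** (Section 5). We apply the two paths theorem after doing this. The resulting paths have at most one end inside each segment, which is what makes the exchange possible.

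The proof has no induction, no tripods and no weakly free crosses. A short count (Lemma 4) also replaces the case analysis of [5, (5.1)].

The other ingredients are known ideas, and are proved here in full. Lemmas 5 and 6 adapt the treatment of triads in [5], and the degree-three observation in Lemma 8 is [5, (4.3)]. Lemma 7 is essentially due to Tutte, and we follow the argument of [5, (3.1)]. The deduction of Corollary 2 follows the outline in [5]. Minimizing the number of edges outside a fixed subgraph is a standard device in linkage proofs [1, Section 3.5], where the paths are fitted to the subdivision.

Part of the length of [5] serves more general statements about disk systems, other surfaces, apex graphs and the sequence of reroutings used. We do not treat those.

## 2. Preliminaries

We write $xPy$ for the path between $x$ and $y$ in a path or tree $P$. We use almost 4-connectivity in the following form, which is immediate from the definition.

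**(A)** If $U,X,W$ are disjoint vertex sets with $|X|\le3$ and $|U|,|W|\ge2$, then some path from $U$ to $W$ avoids $X$.

In a 3-connected plane graph, face boundaries are induced cycles, and two of them meet in at most a vertex or an edge [8]. For a $G$-subdivision this gives two facts.

**(F1)** Every segment lies on exactly two faces. A face boundary that contains an inner vertex of a segment, or two vertices of a segment, contains the whole segment.

**(F2)** If the boundaries of two distinct faces share two vertices, then their intersection is a segment.

Let $\Omega$ be a cyclically ordered set of vertices. Two disjoint paths *alternate on* $\Omega$ if their ends are four vertices of $\Omega$ that belong alternately to the two paths. The paths may contain other vertices of $\Omega$.

We quote the two paths theorem of Jung, Seymour, Shiloach and Thomassen in the form given by Robertson, Seymour and Thomas.

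**Two paths theorem** ([7, (2.4)]). *Let $\Omega$ be a cyclically ordered set of vertices of a graph $J$. Then one of the following holds.*

- (i) *Two disjoint paths of $J$ alternate on $\Omega$.*
- (ii) *Some set $N\subseteq V(J)\setminus\Omega$ with $|N|\ge2$ has at most three neighbours outside $N$.*
- (iii) *$J$ can be drawn in a disc with $\Omega$ on the boundary in order.*

**Lemma 3.** *Two disjoint paths that alternate on $\Omega$ have subpaths that alternate on $\Omega$ and have no inner vertex in $\Omega$.*

*Proof.* Suppose that one path has an inner vertex $z\in\Omega$. The ends of the other path divide $\Omega$ into two intervals, each containing one end of the first path. Shorten the first path so that $z$ replaces the end in the same interval. Repeat. ∎

**Crosses that are not free.** Let $P_1,P_2$ be a cross on a face boundary $C$ that is not free. We can number the paths, and name the ends of $P_i$ as $x_i,y_i$, so that one of the following holds.

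- **Type 1.** The vertices $x_1,x_2,y_1,y_2$ lie in this order on a segment $Z$ of $C$.
- **Type 2.** The vertices $x_1,x_2,y_1$ lie in this order on a segment $Z$ of $C$, and $y_2\notin Z$.
- **Type 3.** Two segments $Z_1,Z_2$ of $C$ have a common end $v$, and $x_1,x_2,v,y_1,y_2$ are distinct and lie in this order on $Z_1\cup Z_2$, with $x_1,x_2\in Z_1$.

Indeed, if a segment contains both ends of one path, then it lies in $C$ by (F1), and we have type 1 or 2. Otherwise two segments with a common end $v$ contain all four ends. Each contains exactly one end of each path. So both lie in $C$, the vertex $v$ is not one of the four ends, and we have type 3.

**Lemma 4.** *Let $G$ be as in Theorem 1. If a simple closed curve meets $G$ in exactly three points, then one of its two open sides contains at most one vertex of $G$.*

*Proof.* Let $U$ and $W$ be the sets of vertices on the two sides, and suppose that $|U|,|W|\ge2$. Let $k$ of the three points be interior points of edges. At most $k$ edges join $U$ to $W$, and
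$$(|U|-2)+(|W|-2)=|V(G)|-7+k\ge k.$$
So we can choose one end of each such edge and leave at least two vertices unchosen in each of $U$ and $W$. The chosen vertices, together with the $3-k$ vertices on the curve, contradict (A). ∎

## 3. Bridges

**In Sections 3–5, $G$ and $H$ are as in Theorem 1, and we assume that no $G$-subdivision in $H$ has a jump or a free cross.** We shall deduce that $H$ is planar.

A *bridge* of a $G$-subdivision $S$ is either an edge outside $S$ with both ends in $S$, or a component of $H-V(S)$ together with all edges from it to $S$. The ends of these edges in $S$ are the *attachments* of the bridge.

A *claw* is a subdivision of $K_{1,3}$. Any two attachments of a bridge are joined in it by an $S$-path. Any three are the leaves of a claw in the bridge that is otherwise disjoint from $S$.

Let $v$ be a branch vertex of degree three in $S$, with segments $Z_i$ from $v$ to $v_i$ for $i=1,2,3$. A *local triad* at $v$ is a claw that meets $S$ exactly in its leaves $w_1,w_2,w_3$, where $w_i\in Z_i-v$.

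**Lemma 5.** *No $G$-subdivision in $H$ has a local triad.*

*Proof.* Choose $S$ and a local triad $Y$, with notation as above, so that the paths $L_i=w_iZ_iv_i$ have minimum total length. Let $Y_0$ be the claw in $Z_1\cup Z_2\cup Z_3$ with leaves $w_1,w_2,w_3$. Replacing $Y_0$ by $Y$ gives a $G$-subdivision $S'$, with segments $Z_i'$ in place of $Z_i$. Then $Y_0$ is a local triad of $S'$ with the same paths $L_i$. So $Y$ and $Y_0$ play symmetric roles.

By (A), some path $P$ avoiding $w_1,w_2,w_3$ joins a vertex $x$ of $Y\cup Y_0$ to a vertex $y$ of $S-V(Y_0)$ and has no inner vertex in $S\cup Y$. By symmetry, let $x\in Y$. Then $w_1,w_2,w_3,y$ are attachments of one bridge of $S$. If $y\in L_i$, this bridge contains a local triad with $y$ in place of $w_i$, contrary to minimality. Hence $y\notin Z_1'\cup Z_2'\cup Z_3'$.

Since $P$ is not a jump of $S'$, some face boundary $C$ of $S'$ contains $x$ and $y$. We may assume that $C$ contains $Z_1'$ and $Z_2'$. Then $x$ is an inner vertex of $w_1Yw_2$, so $P$ and $w_1Y_0w_2$ form a cross on $C$.

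This cross is not free, and no segment contains both $x$ and $y$. So either some segment of $C$ contains $w_1$ and $w_2$, or the cross has type 3. In the latter case, up to symmetry, $Z_1'$ contains $x$ and $w_1$, and a segment of $C$ next to $Z_1'$ contains $y$ and $w_2$. In both cases a third segment of $C$ meets both $Z_1'$ and $Z_2'$. It joins $v_1$ to $v_2$ and completes $C$, so $y$ is an inner vertex of it.

The vertices $y$ and $w_3$ are joined by an $S$-path, so they lie on a common face. By (F1), the boundary of that face contains $v_1,v_2,v_3$. Add to $G$ a vertex in this face adjacent to $v_1,v_2,v_3$. By 3-connectivity, a component of $G-\{v,v_1,v_2,v_3\}$ is also adjacent to all three, and so is $v$. This gives a $K_{3,3}$ minor in a planar graph, a contradiction. ∎

**Lemma 6.** *For every $G$-subdivision $S$ in $H$, the attachments of each bridge are cofacial.*

*Proof.* Suppose not, and let $X$ be a minimal set of attachments of one bridge that is not cofacial. There is no jump, so $|X|\ge3$.

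Suppose that $X$ contains four vertices $w_1,\dots,w_4$. Take faces $f_1,\dots,f_4$ with $X-w_i$ on the boundary of $f_i$. These faces are distinct. Each $w_i$ lies on three of them, so it is a branch vertex. Any two of the $w_i$ lie on two common faces, so they are adjacent in $G$ by (F2). Face boundaries of $G$ are induced, so the four triangles of this $K_4$ bound the faces $f_i$. Thus $G=K_4$, a contradiction.

So $X=\{w_1,w_2,w_3\}$. Let $Y$ be a claw in the bridge that meets $S$ exactly in its leaves $w_1,w_2,w_3$.

No segment $Z$ contains two vertices of $X$. Otherwise, say $w_1,w_2\in Z$, so that $w_3\notin Z$. Replace $w_1Zw_2$ by $w_1Yw_2$. The rest of $Y$ joins an inner vertex of the new segment to $w_3$, and is not a jump. So $w_3$ lies on one of the two faces at $Z$, and $X$ is cofacial, a contradiction.

Join each pair in $X$ by an arc through a common face. The three faces are distinct, so the arcs form a simple closed curve, and both of its sides contain points of $G$. By Lemma 4, one side contains at most one vertex of $G$. If it contained none, an edge of $G$ entering it would contain two points of $X$, which we have excluded. So it contains exactly one vertex $v$. Every edge at $v$ contains a point of $X$, and different edges contain different points. Hence $v$ has degree three and $Y$ is a local triad, contrary to Lemma 5. ∎

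A bridge is *stable* if no segment contains all its attachments.

**Lemma 7.** *Some $G$-subdivision in $H$ has only stable bridges.*

*Proof.* Choose $S$ with as many edges as possible in stable bridges. Call a vertex of $S$ *firm* if it is a branch vertex or an attachment of a stable bridge.

Suppose that an unstable bridge has attachments $x,y$ on a segment $Z$ with a firm vertex strictly between them. Replace $xZy$ by an $S$-path through this bridge. The old path $xZy$ and all stable bridges attached to its interior now lie in one bridge. That bridge is stable, since it attaches at $x$, at $y$ and at a vertex off the new segment. The other stable bridges are unchanged. This contradicts the choice of $S$.

So the attachments of any unstable bridge lie in a path $uZu'$, where $u,u'$ are consecutive firm vertices of a segment $Z$. The union of $uZu'$ and all bridges attached only to it meets the rest of $H$ only in $u$ and $u'$. Since $H$ is 3-connected and simple, this union is a single edge. Thus there is no unstable bridge. ∎

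## 4. Fitting a face boundary to two paths

Fix $S$ as in Lemma 7. By Lemma 6 and (F2), each bridge has all its attachments on exactly one face boundary. For a face $f$ with boundary $C$, let $H_f$ be the union of $C$ and the bridges whose attachments all lie in $C$.

Fix $f$ and $C$. For a segment $Z$ of $C$, let $g_Z$ be the other face at $Z$. By (F2), the boundaries of $f$ and $g_Z$ meet exactly in $Z$.

Call an inner vertex $t$ of $Z$ *anchored* if it is incident with an edge outside $H_f$. That edge lies in a stable bridge belonging to $g_Z$. So there is an $S$-path $A_t$ from $t$ to a vertex $t^*$ that lies on $g_Z$ but not on $f$, and $A_t$ meets $H_f$ only in $t$.

**Lemma 8.** *There are no two disjoint paths $Q_1,Q_2$ in $H_f$ that alternate on $V(C)$ and satisfy both of the following:*

- *every end is a branch vertex or is anchored;*
- *no segment has two of the ends as inner vertices.*

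*Proof.* Suppose that there are. Let $T$ consist of the four ends and the branch vertices of $C$. Call a cycle $D$ in $H_f$ *admissible* if it passes through $T$ in the same cyclic order as $C$. In particular, $C$ is admissible.

Replacing $C$ by an admissible cycle $D$ gives a $G$-subdivision $S_D$ in which $D$ bounds $f$. Each segment of $D$ has at most one inner vertex $t$ in $T$. Such a vertex was an anchored vertex of the corresponding segment of $C$, and $A_t$ is an $S_D$-path.

**Choose an admissible cycle $D$ with as few edges outside $Q_1\cup Q_2$ as possible.**

By Lemma 3, there are subpaths $P_1,P_2$, one of each of $Q_1,Q_2$, that form a cross of $S_D$ on $D$. It is not free, so we name its ends $x_1,x_2,y_1,y_2$ as in Section 2. They divide $D$ into four arcs $[x_1,x_2]$, $[x_2,y_1]$, $[y_1,y_2]$ and $[y_2,x_1]$. Define three cycles:

- $D_1$ is obtained from $D$ by replacing $[x_1,x_2]\cup[x_2,y_1]$ with $P_1$;
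- $D_2$ is obtained from $D$ by replacing $[x_2,y_1]\cup[y_1,y_2]$ with $P_2$;
- $D_\times$ is $P_1\cup[x_2,y_1]\cup P_2\cup[y_2,x_1]$, which traverses $[x_2,y_1]$ backwards.

Each of the four arcs joins $Q_1$ to $Q_2$, so it has an edge outside $Q_1\cup Q_2$. Hence **none of $D_1,D_2,D_\times$ is admissible.** We now consider the type of the cross.

*Type 1.* Since $D_1$ and $D_2$ are not admissible, both $x_1Zy_1$ and $x_2Zy_2$ have an inner vertex in $T$. But $Z$ has at most one inner vertex in $T$, so this vertex lies strictly between $x_2$ and $y_1$. Then $D_\times$ is admissible, a contradiction.

*Type 2.* Since $D_1$ is not admissible, $x_1Zy_1$ has an inner vertex $t\in T$. Replace $D$ by $D_1$. In the resulting $G$-subdivision, the paths $x_1Zy_1$, $P_2$ and $A_t$ lie in one bridge, whose attachments include $x_1,y_1,y_2,t^*$. The only faces containing $x_1$ and $y_1$ are $f$ and $g_Z$. The first misses $t^*$ and the second misses $y_2$. This contradicts Lemma 6.

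*Type 3.* Suppose first that $v$ has degree three in $G$. Replacing $x_1Z_1v$ by $P_1$ gives a $G$-subdivision in which $y_1$ takes the place of $v$. Then $x_1Z_1v\cup P_2$ is a local triad at $y_1$, with centre $x_2$ and leaves $x_1,y_2,v$. This contradicts Lemma 5.

So $v$ has degree at least four. The faces $g_{Z_1}$ and $g_{Z_2}$ then share no segment at $v$, and by (F2) their boundaries meet only in $v$.

Since $D_\times$ is not admissible, some $t\in T-\{v\}$ lies strictly between $x_1$ and $y_2$ on $Z_1\cup Z_2$. By symmetry, let $t\in Z_1$. Then $t^*$ lies on neither $f$ nor $g_{Z_2}$.

Replace $D$ by $D_\times$. This gives a $G$-subdivision in which the segment corresponding to $Z_2$ begins with $vZ_1x_2\cup P_2$. If $t\in vZ_1x_2$, then $A_t$ joins $t^*$ to an inner vertex of that segment. Otherwise $A_t\cup tZ_1x_2$ does. The two faces at that segment are $f$ and $g_{Z_2}$, so we have a jump, a contradiction. ∎

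## 5. Proof of Theorem 1

We show that each $H_f$ can be drawn in a disc bounded by $C$. Inserting these drawings into the faces of $S$ then gives a planar drawing of $H$, which is the required contradiction.

Let $v_1,\dots,v_k$ be the branch vertices of $C$ in order, so $k\ge3$. Let $Z_i$ be the segment from $v_i$ to $v_{i+1}$, with indices modulo $k$.

A *thread* is a maximal subpath of the interior of some $Z_i$ whose vertices all have degree two in $H_f$. These vertices are anchored, because $H$ has minimum degree at least three. Form a graph $J$ from $H_f$ in two steps.

1. Contract each thread to a single vertex, which we still call anchored.
2. For each $i$, add a vertex $b_i$ adjacent to the anchored vertices of $Z_i$.

We keep the names $C$ and $Z_i$ in $J$. Apply the two paths theorem to $J$ with
$$\Omega=(v_1,b_1,v_2,b_2,\dots,v_k,b_k).$$

**Outcome (i) is impossible.** By Lemma 3, we may assume that the two paths have no inner vertex in $\Omega$. Delete each end of the form $b_i$, so that the path ends at an anchored vertex of $Z_i$ instead. The new ends alternate on $C$, and at most one is an inner vertex of each segment. Expanding the threads gives two paths that contradict Lemma 8.

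**Outcome (ii) is impossible.** Choose $N$ as in (ii) and maximal.

Suppose first that $N$ contains no anchored vertex. No contracted thread $m$ has both its neighbours on $C$ in $N$. Otherwise we could add $m$ to $N$, losing the neighbour $m$ and gaining only one vertex $b_i$. Therefore $N$ has the same number of neighbours in $H$ as in $J$, which is at most three. Since $N$ contains none of the at least seven branch vertices of $S$, this contradicts (A).

So $N$ contains an anchored vertex of some $Z_i$. Walk from it along $Z_i$ in both directions, and let $u,u'$ be the first vertices outside $N$. The neighbours of $N$ are then exactly $b_i,u,u'$.

The path $R=C-V(uZ_iu')$ contains a branch vertex. So the component of $J-\{b_i,u,u'\}$ containing $R$ is disjoint from $N$. Every bridge in $H_f$ is stable and hence has an attachment in $R$. Thus all its vertices, including attachments, lie in that component or in $\{u,u'\}$.

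It follows that $N$ is the interior of $uZ_iu'$ and contains no attachment of a bridge in $H_f$. So $N$ is a single contracted thread, contrary to $|N|\ge2$.

**Hence outcome (iii) holds.** In the drawing of $J$, delete the vertices $b_i$ and restore the threads. Add a vertex outside the disc adjacent to $v_1,\dots,v_k$. Together with $C$ it forms a subdivided wheel.

Every bridge in $H_f$ is drawn in a face of this wheel. One face is bounded by $C$, and the boundary of each other face meets $C$ in a single segment. The bridges are stable, so all of them lie in the face bounded by $C$. This is the required drawing of $H_f$, and Theorem 1 follows. ∎

## 6. Proof of Corollary 2

Let $n=|V(G)|$. Since $G$ is planar and triangle-free with minimum degree at least three, we have $3n/2\le|E(G)|\le2n-4$. So $n\ge8$, and Theorem 1 gives a $G$-subdivision $S$ with a jump or a free cross.

**A jump.** Let $a,b$ be points of $G$ that are not cofacial, with $a$ interior to an edge $uv$. We claim that one of $u,v$ is not cofacial with $b$.

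Otherwise, join $b$ to $u$ and to $v$ by arcs through faces. Neither of these faces is one of the two faces $h,h'$ at $uv$, because $h$ and $h'$ miss $b$. By (F1), the two arcs therefore lie in different faces. Together with the edge $uv$ they form a simple closed curve with $h$ and $h'$ on opposite sides. Each of $h,h'$ has at least two boundary vertices other than $u,v$, and these are not on the curve. Pushing the curve slightly off the interior of $uv$ contradicts Lemma 4. This proves the claim.

Apply the claim in turn to each end of the jump that is not a branch vertex. By contracting part of its segment, we move that end to a branch vertex while keeping the two ends non-cofacial. Contracting every segment to a single edge now gives outcome 1.

**A free cross.** Its ends divide a face boundary $C$ into four arcs. We claim that any $j$ of these arcs use edges of at least $j$ segments. This is clear for $j=1$.

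- Two arcs contain both ends of one path of the cross, so they do not lie in one segment.
- Three arcs form a path through all four ends. If it lay in two segments, they would share a vertex, contrary to freeness.
- Four arcs cover $C$, which has at least four segments.

By Hall's theorem, we can choose one edge from each arc so that the four edges lie in different segments. Choose also one edge from every other segment of $S$, and contract all unchosen edges of $S$. Then $S$ becomes $G$, and the ends of the cross become four distinct vertices in the same order on a facial cycle. This gives outcome 2. ∎
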